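# Which cluster dilogarithm identities come from periods?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every period of a cluster pattern gives an identity for the Rogers dilogarithm. We prove the converse for all skew-symmetrizable patterns, as a case of a combinatorial criterion for an arbitrary linear combination of dilogarithms of $y$-variables to be constant. In finite type, in affine type and for unpunctured surfaces, we show that all such identities are generated by periods of rank two. This fails in general. The four-punctured sphere has a 16-term identity that is not a linear combination of period identities, and the number of independent identities of this kind is unbounded over all patterns.

## 1. Introduction

### Setting

Let $B$ be an indecomposable $n\times n$ integer matrix, $n\ge2$, such that $DB$ is skew-symmetric for some $D=\mathrm{diag}(d_1,\dots,d_n)$ with $d_i>0$. We use the conventions of [FZ] and take seeds up to relabelling. A *period* is a closed walk in the exchange graph.

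An oriented edge $e:t\to t'$, given by mutation at $k$, carries the number $d_e=d_k$ and the $y$-variable $Y_e=y_{k;t}$. The latter is a positive rational function of the initial variables $y\in\mathbb R_{>0}^n$. Reversing $e$ inverts $Y_e$. Put
$$L(y)=\frac12\int_0^y\Big(\frac{\log(1+s)}{s}-\frac{\log s}{1+s}\Big)ds,\qquad\text{so that}\qquad L(y)+L(1/y)=\frac{\pi^2}6 .$$

Let $\mathcal Y$ be the real vector space with a generator $[Y]$ for each $y$-variable $Y$, and relations $[1/Y]=-[Y]$. Write $\langle e\rangle=[Y_e]/d_e$. We compare three subspaces, none of which depends on the initial seed.

- $\mathcal R$ consists of the elements $\sum a_Y[Y]$ such that $\sum a_YL(Y)$ is constant.
- $\mathcal P$ is spanned by the sums $\sum_s\langle e_s\rangle$ over periods.
- $\mathcal P_2\subseteq\mathcal P$ is spanned by those sums for which the period keeps $n-2$ cluster variables fixed. It is generated by the identities of types $A_2$, $B_2$, $G_2$, with 5, 6 and 8 terms.

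### Previous results

The main theorem of Gekhtman, Nakanishi and Rupel [GNR], which gives a Lagrangian derivation of Nakanishi's identity [N1], states that every period satisfies
$$\sum_s\frac{\varepsilon_s}{d_{e_s}}L\big(Y_{e_s}^{\varepsilon_s}\big)=0,\tag{1}$$
where the $\varepsilon_s$ are the tropical signs. Thus $\mathcal P\subseteq\mathcal R$. There are extensions to generalized cluster algebras [N2], to loops in cluster scattering diagrams [N3], and to infinitesimal dilogarithms [U]. The monograph [N4] surveys the subject. These results all go from periodicity to an identity.

In the other direction, de Jeu [dJ] proved that functional equations of the dilogarithm with rational arguments follow from the five-term and inversion relations. The auxiliary arguments there need not be $y$-variables, so this does not compare $\mathcal R$ with $\mathcal P$. The equality $\mathcal R=\mathcal P_2$ is known in type $A$, where it is the weight two case of the results of Matveiakin and Rudenko [MR]. Other finite types have been studied through computations and conjectures [HS, P]. To my knowledge, neither a general converse of (1) nor an example with $\mathcal R\ne\mathcal P$ has appeared.

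### New results

Let $V_0$ be the real vector space with basis the set of (mutable) cluster variables. Following Fock and Goncharov [FG], attach to a seed $t$ with cluster $(x_i)$ and exchange matrix $(b_{ij})$ the element
$$W_t=\sum_{i<j}\frac{b_{ij}}{d_j}\,x_i\wedge x_j\in\Lambda^2V_0 .$$

**Theorem A.** *For any $B$, any finite family of edges $e:t_e\to t'_e$ and any real numbers $a_e$,*
$$\sum a_e\langle e\rangle\in\mathcal R\iff\sum a_e\,(W_{t_e}-W_{t'_e})=0 .$$
*In particular, a mutation sequence satisfies (1) if and only if it is a period.*

We say that $B$ has *affine type* if it is mutation equivalent to an acyclic matrix whose Cartan companion is affine.

**Theorem B.** *If $B$ has finite type, has affine type, or comes from a marked surface without punctures, then $\mathcal R=\mathcal P=\mathcal P_2$.*

*In finite type, the dimension of the span of the functions $L(Y)$ modulo constants is the number of irreducible noncrossing parabolic subgroups of rank one or two:*

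| $A_n$ | $B_n,\ C_n$ | $D_n$ | $E_6$ | $E_7$ | $E_8$ | $F_4$ | $G_2$ |
|---|---|---|---|---|---|---|---|
| $\binom{n+2}3$ | $\frac{n(n^2+1)}2$ | $\frac{(n-1)^2(n+2)}2$ | 132 | 294 | 715 | 55 | 7 |

**Theorem C.** *Let $B$ come from a closed oriented surface of genus $g$ with $p$ punctures.*

1. *If $p=4$, there is an explicit 16-term element of $\mathcal R\setminus\mathcal P$.*
2. *If $p=3$ and $g\ge1$, then $\dim\mathcal R/\mathcal P\ge2g$.*

The four-punctured sphere gives an example with $n=6$. We do not prove upper bounds in Theorem C, and we do not determine $\mathcal R/\mathcal P$ for the remaining matrices.

For a decomposable matrix, different blocks involve disjoint sets of variables, and a $1\times1$ block is trivial. So the converse of (1) extends to all skew-symmetrizable matrices.

## 2. Standard facts

Fix an initial seed $t_0$. We use the following results.

**(F1)** The exchange graph and the set of cluster variables do not depend on the coefficients, and a seed is determined by its cluster [FZ, CL].

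**(F2)** Consider a pattern of geometric type. Put $\hat y_j=\prod_ix_i^{b_{ij}}$, the product over all initial variables, including frozen ones. Each cluster variable $x$ equals $F_x(\hat y)$ times a Laurent monomial, and is a Laurent polynomial in every extended cluster. If $e$ has exchange relation $x_kx_k'=M_++M_-$, with $M_\pm=\prod_ix_i^{[\pm b_{ik}]_+}$ computed at its source, then $Y_e(\hat y)=M_+/M_-$ [FZ].

**(F3)** The polynomials $F_x$ have constant term 1 [GHKK]. Those of the non-initial cluster variables are irreducible and pairwise distinct [CKQ].

**(F4)** Each $c$-vector is nonzero, and is nonnegative or nonpositive. The $g$-vectors of a seed $t$ form a basis of $\mathbb Z^n$ and span a cone $C(t)$. Distinct seeds have cones with disjoint interiors. Within a seed, $g_i^TDc_j=d_i\delta_{ij}$ [GHKK, NZ].

**(F5)** Replacing $t_0$ by $\mu_kt_0$ transforms $g$-vectors by the map
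$$\theta'_k=-\theta_k,\qquad\theta'_j=\theta_j+[b_{jk}]_+\theta_k-b_{jk}\min(\theta_k,0)\quad(j\ne k),$$
which is linear on each $C(t)$ [NZ, GHKK].

A variable of a seed is *red* if its $c$-vector is nonpositive. Mutation negates the $c$-vector at which it is performed, so each edge is a red mutation in exactly one direction.

## 3. Proof of Theorem A

Take a pattern of geometric type with frozen variables $z_1,\dots,z_m$, where the rows of $z_1,\dots,z_n$ at $t_0$ form the identity matrix. The substitution $z_j\mapsto\hat y_j$ for $j\le n$ is an automorphism of the initial Laurent polynomial ring. By (F3), the elements $F_x(\hat y)$, for non-initial $x$, are therefore pairwise non-associate irreducibles.

Let $\{p_i\}$ consist of their polynomial numerators together with the initial and frozen variables. Let $V$ be the span of the linearly independent functions $\log p_i$ on the positive orthant. By (F2), the logarithms of the cluster variables and frozen variables form another basis of $V$. In additive expressions we write $x$ for $\log x$, so that $V=V_0\oplus\langle z_1,\dots,z_m\rangle$.

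For an edge $e$, put $P=\log M_+$, $N=\log M_-$, and
$$u_e=\log Y_e(\hat y)=P-N,\qquad v_e=\log(1+Y_e(\hat y))=x_k+x_k'-N.\tag{2}$$
The next lemma is a form of the classical constancy condition; compare [FS].

**Lemma 1.** *We have $\sum a_e[Y_e]\in\mathcal R$ if and only if $\sum a_e\,u_e\wedge v_e=0$ in $\Lambda^2V$.*

*Proof.* The vector $\hat y$ takes all values in $\mathbb R^n_{>0}$, and $2\,dL(Y_e(\hat y))=v_e\,du_e-u_e\,dv_e$. So it suffices to show that $u\wedge v\mapsto v\,du-u\,dv$ is injective on $\Lambda^2V$.

Suppose that a finite sum $\sum w_{ij}\log p_i\;dp_j/p_j$ vanishes. Analytic continuation around a generic point of the complex hypersurface $p_i=0$ gives $\sum_jw_{ij}\,dp_j/p_j=0$. Taking residues gives $w_{ij}=0$. ∎

**Lemma 2** (Fock–Goncharov [FG]). *For $e:t\to t'$, the projection of $u_e\wedge v_e/d_e$ to $\Lambda^2V_0$ is $W_t-W_{t'}$.*

*Proof.* Work modulo frozen variables. The terms of $W_t$ containing $x_k$ add up to $u_e\wedge x_k/d_k$. Those of $W_{t'}$ containing $x'_k$ add up to $-u_e\wedge x'_k/d_k$. For $i,j\ne k$,
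$$\frac{b'_{ij}-b_{ij}}{d_j}=\frac{[b_{ik}]_+[-b_{jk}]_+-[-b_{ik}]_+[b_{jk}]_+}{d_k}.$$
Hence $d_k(W_t-W_{t'})=u_e\wedge(x_k+x_k')-P\wedge N=u_e\wedge v_e$. ∎

These lemmas prove the forward implication of Theorem A. For the reverse implication we show that the frozen variables impose no further conditions. Take principal coefficients, so $m=n$.

**Lemma 3.** *If $\omega=\sum a_e\,u_e\wedge v_e$ projects to zero in $\Lambda^2V_0$, then $\omega=0$.*

*Proof.* We first show that for a non-initial cluster variable $x$, the element $F_x(\hat y)$ involves one of the initial variables $x_1,\dots,x_n$. Otherwise $x=f(z)\prod x_i^{g_i}$, with $f$ a non-unit of $\mathbb Z[z^{\pm1}]$.

Since $B$ has no zero column, no initial exchange binomial is a monomial over $\mathbb Q(z)$. The Laurent property in $\mu_kt_0$ therefore forces $g_k\ge0$ for every $k$. Now pass to the Laurent ring of a cluster containing $x$. There $f(z)$ divides the unit $x$, a contradiction.

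Let $d_x$ be the differential in $x_1,\dots,x_n$ alone. By the above, $d_x\log F_x(\hat y)$ has a pole along $F_x(\hat y)=0$. Comparing poles shows that $d_x$ is injective on $V_0$.

Write $\omega=\sum_jz_j\wedge f_j+\omega_0$, with $f_j\in V_0$ and $\omega_0\in\Lambda^2\langle z_1,\dots,z_n\rangle$. The map $u\wedge v\mapsto du\wedge dv$ kills $\omega$, because $v_e$ is a function of $u_e$. The mixed component of this equation is
$$\sum_j\frac{dz_j}{z_j}\wedge d_xf_j=0 .$$
So every $f_j$ is zero. The remaining component gives $\omega_0=0$. ∎

This proves the criterion. Along a walk from $t$ to $t'$, the differences telescope to $W_t-W_{t'}$. Indecomposability is preserved by mutation, so every variable of $t$ occurs in $W_t$. Thus $W_t=W_{t'}$ forces $t=t'$, by (F1).

The left side of (1) differs from $\sum_sL(Y_{e_s})/d_{e_s}$ by a constant. So it is constant exactly when the walk is a period. In that case it is zero, since each $Y_{e_s}^{\varepsilon_s}$ tends to $0$ as $y\to0$. Theorem A is proved. ∎

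## 4. Finite and affine types

### 4.1 Sortable seeds

Suppose that the exchange matrix of $t_0$ is acyclic. Let $(a_{ij})$ be its Cartan companion, with Weyl group $G$, simple roots $\alpha_i$, and symmetric form $K$ satisfying $K(\alpha_i^\vee,\alpha_j)=a_{ij}$.

Reading and Speyer [RS1, RS2] attach distinct seeds $t_v$ to the *sortable* elements $v\in G$, with $t_0$ attached to the identity. We call these seeds sortable, and write $|t_v|$ for the length of $v$. Their results give the following.

**(S1)** A red mutation of a sortable seed is a sortable seed of smaller length.

**(S2)** The red $c$-vectors of $t_v$ are the roots $v(\alpha_i)$, where $s_i$ runs over the right descents of $v$. The exchange matrix entry for two distinct $c$-vectors $\beta,\gamma$ of $t_v$ has absolute value $|K(\beta^\vee,\gamma)|$.

**(S3)** The cones $C(t_v)$, read in the basis of fundamental weights, cover the Tits cone.

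The descents of any element generate a finite parabolic subgroup, whose diagram is a forest. So (S2) implies:

> Among any three red variables of a sortable seed, there are two with $b_{ij}=0$.

The next lemma is the uniqueness of Bongartz completions [CGY]. We include the short proof.

**Lemma 4.** *For a set $U$ of cluster variables, at most one seed contains $U$ and has all its red variables in $U$.*

*Proof.* Let $t$ be such a seed. By (F4), the coordinate of $\mathbf 1=(1,\dots,1)$ along the $g$-vector $g_j$ of $t$ is $\mathbf 1^TDc_j/d_j$. It is positive for the variables outside $U$. So $\sum_{x\in U}g_x+\eta\mathbf 1$ lies in the interior of $C(t)$ for all small $\eta>0$. This determines $t$. ∎

Call a sortable seed *basic* if it has exactly one red variable, or exactly two red variables $x_i,x_j$ with $b_{ij}\ne0$.

**Proposition 5.** *Let $\mathcal Y'\subseteq\mathcal Y$ be spanned by the $\langle e\rangle$ for edges between sortable seeds. Then $\mathcal R\cap\mathcal Y'\subseteq\mathcal P_2$, and the image of $\mathcal Y'$ in $\mathcal Y/\mathcal R$ has a basis indexed by the basic seeds.*

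*Proof.* **Step 1: a potential.** By (S1) and Lemma 4, every maximal sequence of red mutations from a sortable seed $t$ ends at $t_0$. Let $A(t)\in\mathcal Y/\mathcal P_2$ be the sum of the $\langle e\rangle$ along such a sequence. We show by induction on $|t|$ that it does not depend on the sequence.

Two sequences with the same first step agree by induction. Suppose they begin at different variables $x_i,x_j$, and let $U$ consist of the other $n-2$ variables of $t$. After either first step, perform red mutations outside $U$ for as long as possible. By Lemma 4 both processes end at the same seed, so their sums differ by an element of $\mathcal P_2$. The induction hypothesis now gives the claim.

It follows that $\langle e\rangle\equiv A(t)-A(t')$ for every edge $e:t\to t'$ between sortable seeds.

**Step 2: spanning.** If $t\ne t_0$ is sortable and not basic, it has red variables $x_i,x_j$ with $b_{ij}=0$. Mutation at $j$ changes neither $y_i$ nor $c_i$. Hence
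$$A(t)=A(\mu_it)+A(\mu_jt)-A(\mu_i\mu_jt).$$
The three seeds on the right are sortable and shorter. By induction, the $A(t)$ with $t$ basic span the image of $\mathcal Y'$ in $\mathcal Y/\mathcal P_2$.

**Step 3: independence.** Suppose that a finite sum $\sum_{t\text{ basic}}a_tA(t)$ lies in $\mathcal R/\mathcal P_2$. By Theorem A,
$$\sum a_t(W_t-W_{t_0})=0.\tag{3}$$
If some $a_t$ is nonzero, choose such a $t$ of maximal length. Choose a pair $U=\{x_i,x_j\}$ in $t$ that contains all its red variables and has $b_{ij}\ne0$. This is possible because $t$ is basic and its matrix has no zero column.

Let $t''\ne t$ be a sortable seed containing $U$. By (S1) and Lemma 4, red mutations outside $U$ lead from $t''$ to $t$. So $|t''|>|t|$. The coefficient of $x_i\wedge x_j$ in (3) is therefore $a_tb_{ij}/d_j\ne0$, a contradiction. Steps 2 and 3 give both assertions. ∎

### 4.2 Finite type

Choose $t_0$ with Cartan companion of finite type. The Tits cone is the whole space, so all seeds are sortable. Proposition 5 gives $\mathcal R=\mathcal P_2$, and $\dim\mathcal Y/\mathcal R$ is the number of basic seeds.

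Send a sortable element $v$ to the group generated by the $vs_iv^{-1}$, for $s_i$ a right descent. This is a bijection onto the noncrossing parabolic subgroups [R]. By (S2), basic seeds correspond to the irreducible ones of rank one or two.

Those of rank one are counted by the positive roots. The known enumeration by parabolic type [AR] gives the following numbers in rank two:

- $\binom{n+1}3$ in type $A_n$;
- $3\binom n3+\binom n2$ in types $B_n$ and $C_n$;
- $(n+1)(n-1)(n-2)/2$ in type $D_n$;
- $96,\ 231,\ 595,\ 31,\ 1$ in types $E_6,E_7,E_8,F_4,G_2$.

Adding the two counts gives the table in Theorem B.

### 4.3 Affine type

An element of $\mathcal R$ involves only finitely many seeds. So the affine case follows from Proposition 5 and the next lemma.

**Lemma 6.** *In affine type, every finite set of seeds is sortable with respect to some acyclic initial seed.*

*Proof.* Take an acyclic initial seed with affine Cartan companion, labelled so that $b_{jk}\ge0$ for $j>k$. Mutate it along the sequence $(k_1,k_2,\dots)=(1,\dots,n,1,\dots,n,\dots)$. At each step the column $k$ being mutated is nonnegative, so the mutation only changes signs in row and column $k$. All these initial seeds are acyclic, with the same Cartan companion.

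At such a step, (F5) reads
$$\theta'_k=-\theta_k,\qquad\theta'_j=\theta_j-a_{jk}[\theta_k]_+\quad(j\ne k).$$
When $\theta_k\ge0$, this is the reflection $s_k$.

Let $\delta=\sum m_j\alpha_j^\vee$ be the primitive positive null coroot, so that $\sum_jm_ja_{jk}=0$. Put $h(\theta)=\langle\theta,\delta\rangle=\sum m_j\theta_j$. The Tits cone contains the half-space $h>0$, and
$$h(\theta')=h(\theta)+2m_k[-\theta_k]_+ .\tag{4}$$

Given a seed $t$, choose an integer point $\theta$ in the interior of $C(t)$ with $h(\theta)$ odd. This is possible because the $g$-vectors form a $\mathbb Z$-basis and $\delta$ is primitive. By (4), $h$ stays odd and never decreases as the initial seed moves.

Suppose that $h$ stays negative. Then it is eventually constant. Discarding finitely many full rounds, we may assume that $\theta_k\ge0$ at every step. This says that $\langle\theta,\beta_r\rangle\ge0$ for all $r$, where
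$$\beta_r=s_{k_1}\cdots s_{k_{r-1}}\alpha^\vee_{k_r}.$$
Powers of a Coxeter element in an infinite irreducible Coxeter group are reduced [S]. So the $\beta_r$ are distinct positive real coroots. Real coroots fall into finitely many classes modulo $\mathbb Z\delta$, so $h(\theta)<0$ gives $\langle\theta,\beta_r\rangle\to-\infty$. This is a contradiction.

Hence $h>0$ from some step onward. From then on the interior of $C(t)$ meets the Tits cone, so $t$ is sortable by (S3) and (F4). A sufficiently late step works for all the given seeds. ∎

## 5. Surfaces without punctures

Let $S$ be a connected compact oriented surface with nonempty boundary. It has finitely many marked points, all on the boundary, and at least one on each boundary component.

By [FST, FT], cluster variables are arcs, seeds are triangulations, and mutations are flips. We have $D=I$. Each triangle in which side $j$ follows side $i$ counterclockwise contributes $1$ to $b_{ij}$ and $-1$ to $b_{ji}$. The same rule defines frozen rows for the boundary segments, compatibly with mutation.

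### 5.1 The complex of embedded polygons

Glue ideal triangles to give $S$, minus its marked points, a hyperbolic metric. Its universal cover $\tilde S$ is a convex region of the hyperbolic plane. The free group $\pi=\pi_1(S)$ acts freely on the set of ideal vertices of $\tilde S$, which are the lifts of the marked points.

Define a simplicial complex $X(S)$ on this set. Its edges are the lifts of arcs and boundary segments. A finite set of at least three vertices is a simplex if the interior of its convex hull maps injectively to $S$.

**Lemma 7.** *The complex $X(S)$ is acyclic.*

*Proof.* We induct on the number of arcs in a triangulation. For a disc, $X(S)$ is a full simplex. Otherwise the arc complex $\mathrm{Arc}(S)$ is contractible [H]. Its simplices are the nonempty sets $A$ of compatible arcs.

For such an $A$, cut $\tilde S$ along all lifts of the arcs in $A$. Let $X_A\subseteq X(S)$ consist of the simplices lying in a single closed piece. The pieces are universal covers of the components $S_i$ of the cut surface. So $X_A$ consists of copies of the $X(S_i)$, glued along edges in the pattern of a tree. By induction and Mayer–Vietoris, $X_A$ is acyclic.

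Now fix a simplex $\sigma$ of $X(S)$. The sets $A$ with $\sigma\in X_A$ form a subcomplex $K_\sigma$ of $\mathrm{Arc}(S)$. It is the full subcomplex on the arcs having no lift that strictly separates two vertices of $\sigma$. If $\sigma$ is a vertex or a lifted boundary segment, then $K_\sigma=\mathrm{Arc}(S)$.

Otherwise, since $S$ is not a disc, $\sigma$ or a side of its hull is a lift of an arc $a$. No lift of $a$ separates vertices of $\sigma$. For an edge this holds because $a$ is simple, and for a polygon because the polygon does not overlap its translates. Any arc crossing $a$ has a lift that does separate vertices of $\sigma$. Thus $K_\sigma$ is a cone with apex $a$.

So all $X_A$ and all $K_\sigma$ are acyclic. Consider the double complex spanned by the pairs $(A,\sigma)$ with $\sigma\in X_A$. Its two spectral sequences give $H_*(X(S))\cong H_*(\mathrm{Arc}(S))$. ∎

Let $C_*$ be the complex of $\pi$-coinvariants of the real oriented chains of $X(S)$. The spaces $C_2,C_3,C_4$ have as bases the triangles, quadrilaterals and pentagons in $S$ with embedded interior. The group $\pi$ is torsion-free and acts freely on vertices, hence on simplices. Lemma 7 gives
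$$H_3(C_*)=H_3(\pi;\mathbb R)=0.\tag{5}$$

### 5.2 Independence of triangles

Let $V_1$ have as basis the arcs and boundary segments. For a triangle $\Delta$ with sides $a,b,c$ in counterclockwise order, put
$$w(\Delta)=a\wedge b+b\wedge c+c\wedge a .$$

**Lemma 8.** *The map $w:C_2\to\Lambda^2V_1$ is injective.*

*Proof.* Let $\Sigma$ be the finite support of an element of the kernel. The three sides of a triangle are distinct, because there are no punctures. Therefore:

$(*)$ Any two sides of a triangle in $\Sigma$ are also sides of another triangle in $\Sigma$.

View sides as elements of the fundamental groupoid, up to inversion. Since $\pi$ acts freely on vertices, a triangle is determined by two sides and a choice of which of their ends are joined. The third side is the resulting composite. We exclude triangles from $\Sigma$ according to their number of distinct marked points.

*Three points.* Two sides can be joined in only one way, which contradicts $(*)$.

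*Two points.* The sides are $l,a,la$, where $l$ is a loop and $a$ is not. The only composites of $l$ and $l^ja$ are $l^{j\pm1}a$. By $(*)$, $\Sigma$ contains triangles with sides $l,\ l^ja,\ l^{j+1}a$ for all $j\ge0$. This is impossible, as $l$ has infinite order.

*One point.* The sides generate a subgroup $H$ of the fundamental group at that point. Simple loops are not proper powers, so $H$ is free of rank two, and any two sides form a basis. Triangles sharing two sides have the same $H$.

Fix $H$, and fix a Euclidean norm on $H^{\rm ab}\otimes\mathbb R$. Among the triangles in $\Sigma$ with group $H$, choose a side $c$ of maximal norm. Orient the other sides of its triangle so that $c=ab$.

Up to inversion, the composites of $c$ and $b$ are $cb$, $bc$, $cb^{-1}=a$ and $b^{-1}c$. The first two have squared norm
$$2\|c\|^2+2\|b\|^2-\|a\|^2>\|c\|^2 .$$
So $(*)$ forces the triangle $c=b\cdot(b^{-1}c)$ to lie in $\Sigma$. Note that $b^{-1}c=c^{-1}ac$. Iterating, we find that $c^{-j}ac^j$ is a side of a triangle in $\Sigma$ for every $j\ge0$. These elements are distinct, a contradiction. ∎

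### 5.3 End of the proof of Theorem B

A flip $e$ determines an oriented quadrilateral $Q_e\in C_3$, where $\partial Q_e$ is the sum of the two old triangles minus the sum of the two new ones.

The variable $Y_e$ depends only on $Q_e$. Indeed, any two triangulations containing the two old triangles are connected by flips outside the quadrilateral. An arc flipped there shares no triangle with the diagonal, so the $y$-variable of the diagonal is unchanged. Hence there is a linear map
$$\rho:C_3\to\mathcal Y,\qquad\rho(Q_e)=\langle e\rangle .$$

The five flips around a pentagon add up to a cycle supported on its five 3-faces, that is, to plus or minus its boundary. So $\rho(\partial C_4)\subseteq\mathcal P_2$.

Let $r=\sum a_e\langle e\rangle\in\mathcal R$, and put $q=\sum a_eQ_e$. Apply Lemma 1 to the pattern with both principal and boundary coefficients. Then project to $\Lambda^2V_1$ by killing the principal ones. If $e$ replaces the triangles $(a,b,x)$, $(c,d,x)$ by $(b,c,x')$, $(d,a,x')$, the image of $u_e\wedge v_e$ is
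$$(b+d-a-c)\wedge(x+x'-a-c)=w(\partial Q_e).$$
Thus $w(\partial q)=0$. Lemma 8 gives $\partial q=0$, and (5) gives $q\in\partial C_4$. Therefore $r=\rho(q)\in\mathcal P_2$. ∎

## 6. Identities that do not come from periods

Now let $S$ be a closed oriented surface with punctures $1,\dots,p$, as in Theorem C. We regard the punctures as points of $S$, so that $H_1(S;\mathbb R)\cong\mathbb R^{2g}$.

### 6.1 Tagged triangulations

We recall the description in [FST, FT]. Cluster variables are tagged arcs, and seeds are tagged triangulations. Call a loop that cuts out a once-punctured monogon a *noose*.

An ideal triangulation $T$ and a sign vector $\epsilon\in\{\pm1\}^p$ give a seed $T^\epsilon$ as follows. Each end of an arc at puncture $i$ receives the tag $\epsilon_i$. The exception is a noose around $i$, which is replaced by the enclosed radius with tag $-\epsilon_i$ at $i$.

Every edge of the exchange graph has the form $e^\epsilon:T^\epsilon\to T'^\epsilon$ for an ordinary flip $e:T\to T'$. The triangulation $T$ has a self-folded triangle exactly when $T^\epsilon$ uses both tags at some puncture. If it has none, then $T^\epsilon$ determines $T$ and $\epsilon$.

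Define $w^\epsilon(\Delta)$ by the formula of §5.2, with the following reading of the sides. An arc that is not a noose is tagged by $\epsilon$. A noose stands for the sum of the two taggings of its radius at the enclosed puncture, the other end being tagged by $\epsilon$. Self-folded triangles then contribute zero. The definition of the exchange matrix in [FST] says that
$$W_{T^\epsilon}=\sum_{\Delta\in T}w^\epsilon(\Delta).\tag{6}$$

Put $\operatorname{sgn}\epsilon=\prod_i\epsilon_i$. The element $w^\epsilon(\Delta)$ depends only on the signs at the corners of $\Delta$. Hence
$$\sum_\epsilon\operatorname{sgn}(\epsilon)\,w^\epsilon(\Delta)=0\quad\text{if some puncture is not a corner of }\Delta.\tag{7}$$

As before, we treat triangles and quadrilaterals as oriented simplices on their corners, and label each corner by its puncture. By (6), $W_{T^\epsilon}-W_{T'^\epsilon}=w^\epsilon(\partial Q_e)$. For an ordinary flip $e$, put
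$$\mathrm{Alt}(e)=\sum_\epsilon\operatorname{sgn}(\epsilon)\,\langle e^\epsilon\rangle\in\mathcal Y .$$

### 6.2 Linear maps that vanish on periods

Let $\gamma$ be an alternating function on triangles with ordered corners, with values in a real vector space. Write $\gamma(T)$ for its sum over the positively oriented triangles of $T$.

**Lemma 9.** *Suppose that:*

(a) *$\gamma(\partial Q)=0$ unless every puncture is a corner of $Q$ and neither diagonal of $Q$ is a noose;*

(b) *$\gamma(T)=0$ whenever $T$ has a self-folded triangle.*

*Then $\Phi\langle e^\epsilon\rangle=\operatorname{sgn}(\epsilon)\,\gamma(\partial Q_e)$ defines a linear map on $\mathcal Y$ that vanishes on $\mathcal P$.*

*Proof.* We check that the right side depends only on the $y$-variable of $e^\epsilon$. That variable determines $u$ and $v$ in (2). It therefore determines $N$, the negative part of $u$, and so also the unordered pair of exchanged tagged arcs.

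If a diagonal of $Q_e$ is a noose, these two tagged arcs have opposite tags at the enclosed puncture. Otherwise their tags agree at every common puncture. So the pair tells us which case we are in. In the first case the value is zero, by (a).

In the second case the pair determines the two diagonals, hence the quadrilateral and the signs at its corners. By (6), the mutable part of $u$ is the alternating sum of the four sides. It is nonzero, and its sign determines the direction of the flip. By (a), these data determine $\operatorname{sgn}(\epsilon)\gamma(\partial Q_e)$.

Reversing an edge negates the value, so $\Phi$ is well defined on $\mathcal Y$. By (b), $f(T^\epsilon)=\operatorname{sgn}(\epsilon)\gamma(T)$ is a well-defined function on seeds. We have
$$\Phi\langle e^\epsilon\rangle=f(T^\epsilon)-f(T'^\epsilon),$$
so $\Phi$ vanishes on the sum along any closed walk. ∎

### 6.3 Four punctures

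Choose a flip $e$ in a quadrilateral whose corners are the four distinct punctures. Each face of $Q_e$ misses a puncture. By (7) and Theorem A, $\mathrm{Alt}(e)\in\mathcal R$.

Changing all tags at one puncture is a symmetry of the pattern, and it negates $\mathrm{Alt}(e)$. So the constant equals its own negative, and the identity reads
$$\sum_{\epsilon\in\{\pm1\}^4}\epsilon_1\epsilon_2\epsilon_3\epsilon_4\;L(Y_{e^\epsilon})=0 .\tag{8}$$

Let $\gamma$ be the alternating function equal to $1$ on triangles with ordered labels $(1,2,3)$, and to $0$ on triangles with any other set of labels.

If the labels of $Q$ are distinct, then $\gamma(\partial Q)=\pm1$, and neither diagonal is a loop. Otherwise either no face of $Q$ contributes, or two faces cancel. This proves (a).

Map $S$ to the boundary of a tetrahedron by sending puncture $i$ to vertex $i$ and extending affinely over the triangles of $T$. With a suitable orientation, $\gamma(T)$ is the degree of this map. If a self-folded triangle encloses puncture $i$, it is the only triangle at $i$, and its image is an edge. The map then misses the interiors of the faces at $i$, so its degree is zero. This proves (b).

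Lemma 9 gives $\Phi(\mathrm{Alt}(e))=\pm16$. Hence $\mathrm{Alt}(e)\notin\mathcal P$, which proves Theorem C(1). ∎

### 6.4 Three punctures

For a triangle with corners $(v_0,v_1,v_2)$ labelled $(1,1,2)$, let $\gamma$ be the class $[v_0v_1]\in H_1(S;\mathbb R)$ of its side from $v_0$ to $v_1$. Extend $\gamma$ to be alternating, and zero for all other multisets of labels.

*Condition (a).* Let $Q=(v_0,v_1,v_2,v_3)$. Only three multisets of labels can contribute to $\gamma(\partial Q)$.

- For $(1,1,1,2)$ we get $[v_1v_2]-[v_0v_2]+[v_0v_1]=0$.
- For $(1,1,2,2)$ we get $[v_0v_1]-[v_0v_1]=0$.
- For $(1,1,2,3)$ we get $-[v_0v_1]$.

In the last case, $v_0v_1$ is the only loop among the sides and diagonals. If it is a noose, its class is zero. This proves (a).

*Condition (b).* Define $\gamma'$ like $\gamma$, with label 3 in place of 2. Add up, over all triangles of $T$, the classes of the counterclockwise sides that join puncture 1 to itself. The total is zero, since each arc occurs with both orientations. Triangles labelled $(1,1,1)$ contribute zero. Hence
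$$\gamma(T)+\gamma'(T)=0 .$$
Suppose that a self-folded triangle encloses puncture $i$. It is the only triangle at $i$, and its noose is null-homologous. If $i=1$, there are no loops at 1. If $i=2$, then $\gamma(T)=0$ directly. If $i=3$, then $\gamma'(T)=0$. In each case $\gamma(T)=0$.

Lemma 9 now gives a map $\Phi:\mathcal Y/\mathcal P\to H_1(S;\mathbb R)$.

*The identities.* Let $\lambda$ be a nonseparating simple closed curve. Choose an annulus in $S$ whose core is isotopic to $\lambda$, with puncture 1 on one boundary circle, puncture 3 on the other, and puncture 2 inside. Cut it along a transversal path through $1,2,3$. We obtain a hexagon with corners $1,2,3,3',2',1'$. It contains the triangles
$$\Delta_0=(1,2,3),\quad\Delta_1=(1',2,3),\quad\Delta_2=(1',2',3),\quad\Delta_3=(1',2',3').$$

Put $\Delta_4=\Delta_0$. For $i=1,2,3$, let $Q_i$ be the quadrilateral in the hexagon spanned by the corners of $\Delta_{i-1}$ and $\Delta_i$. Let $Q_4$ be the quadrilateral formed by $\Delta_3$ and $\Delta_0$ across their common arc from 2 to 3. Its other diagonal is a noose around 2.

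The only faces of $Q_i$ with three distinct labels are $\Delta_{i-1}$ and $\Delta_i$, and they occur with opposite signs. Orient $Q_i$ so that
$$\partial Q_i=\Delta_i-\Delta_{i-1}+(\text{triangles missing a puncture}).$$
Complete each quadrilateral to a triangulation, obtaining flips $e_i$ with $Q_{e_i}=Q_i$. Put
$$r_\lambda=\sum_{i=1}^4\mathrm{Alt}(e_i).$$
In the criterion of Theorem A, the terms $\Delta_i$ telescope and the other terms cancel by (7). So $r_\lambda\in\mathcal R$.

We have $\gamma(\partial Q_1)=\pm[\lambda]$. The quadrilaterals $Q_2$ and $Q_3$ have only one corner labelled 1, and $Q_4$ has a noose as a diagonal, so these three contribute zero. Therefore
$$\Phi(r_\lambda)=\pm8[\lambda].$$
Nonseparating simple closed curves span $H_1(S;\mathbb R)$. So $\Phi$ maps $\mathcal R/\mathcal P$ onto $\mathbb R^{2g}$, which proves Theorem C(2). ∎
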